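\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\K}{\mathbf{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RW}{\mathcal{RW}}
\newcommand{\cinf}{\widehat{\C}_{\infty}}
\newcommand{\ainf}{\widehat{\A}_{\infty}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Calk}{\mathrm{Calk}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fin}{\mathrm{fin}}
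\newcommand{\op}{\mathrm{op}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Cyclic residues and strong Calabi--Yau structures at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boundary of an oriented manifold gets its fundamental class from a relative one. We prove an $S^1$-equivariant categorical version of this fact over an arbitrary commutative base: a smooth Calabi--Yau structure of dimension $n$ induces a relative proper Calabi--Yau structure on the functor to the categorical formal punctured neighborhood of infinity. Over a field, its boundary is a strong proper Calabi--Yau structure of dimension $n-1$. In characteristic zero, the neighborhood of infinity even has a strictly cyclic $A_\infty$-model. Neither result requires finite-dimensional morphism spaces. Both apply to the Rabinowitz Fukaya category of a nondegenerate Liouville manifold, for which a strong structure was conjectured by Gao, and to singularity categories of proper Gorenstein schemes with trivial dualizing sheaf.
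\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rabinowitz Fukaya categories}

Let $X$ be a Liouville manifold of dimension $2n$. The morphism complexes of the Rabinowitz Fukaya category $\RW(X)$ of Ganatra--Gao--Venkatesh \cite{GGV} are the cones of the continuation maps from wrapped Floer chains to wrapped Floer cochains. There is a functor $j\colon\W(X)\to\RW(X)$ from the wrapped Fukaya category, which behaves like restriction of cochains from a compact oriented $n$-manifold to its boundary. One therefore expects Lefschetz duality for $j$, and Poincar\'e duality of dimension $n-1$ for $\RW(X)$. For a category, Poincar\'e duality comes in three forms of increasing strictness.

\begin{defn}\label{def:three}
Let $\B$ be an $A_\infty$-category over a field $\K$, with Hochschild complex $\CC_*(\B)$.
\begin{enumerate}[label=(\roman*)]
\item A \emph{weak proper Calabi--Yau structure} of dimension $d$ is a chain map $\phi\colon\CC_*(\B)\to\K[-d]$ such that the pairings
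\[
H^i\B(L,K)\otimes H^{d-i}\B(K,L)\to\K,\qquad b_2\otimes b_1\mapsto\phi(b_2b_1),
\]
are nondegenerate.
\item A \emph{strong proper Calabi--Yau structure} is a chain map $\CC_*(\B)_{hS^1}\to\K[-d]$ whose restriction to $\CC_*(\B)$ is a weak one.
\item $\B$ is \emph{cyclic} of dimension $d$ if it has graded symmetric pairings $\B(L,K)\otimes\B(K,L)\to\K[-d]$, nondegenerate on chains and on cohomology, such that every $\langle\mu^r(b_1,\dots,b_r),b_0\rangle$ is invariant under cyclic permutations, with the Koszul signs.
\end{enumerate}
\end{defn}

As in \cite{Gao1}, nondegenerate means that the kernels on both sides vanish, and $\B$ need not be proper.

Bae--Jeong--Kim \cite{BJK} proved duality for the derived Rabinowitz Fukaya category when wrapped Floer cohomology is finite-dimensional in each degree. Gao \cite[Theorem 1.2]{Gao1} obtained a weak proper Calabi--Yau structure whenever $c_1(X)=0$ and $X$ is \emph{nondegenerate}, meaning that the open-closed map hits the unit of symplectic cohomology. He conjectured that it lifts to a strong one \cite[Conjecture 1.5]{Gao1}. Our main result gives both a strong structure and a strictly cyclic model.

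\begin{thm}\label{thm:rw}
Let $\K$ be a field and $X$ a nondegenerate Liouville manifold of dimension $2n$ with $c_1(X)=0$.
\begin{enumerate}[label=(\roman*)]
\item $\RW(X)$ has a strong proper Calabi--Yau structure of dimension $n-1$. It is the boundary of a strong relative proper Calabi--Yau structure of dimension $n$ on $j\colon\W(X)\to\RW(X)$, in the sense of Definition \ref{def:rel}.
\item If $\operatorname{char}\K=0$, then $\RW(X)$ is quasi-equivalent to a cyclic $A_\infty$-category of dimension $n-1$ with morphism spaces
\[
HW^*(K,L)\oplus HW^*(L,K)^\vee[1-n]
\]
and with the evaluation pairing. The first summands form an $A_\infty$-subcategory, which is a minimal model of $\W(X)$.
\end{enumerate}
\end{thm}

Up to signs, both structures induce the pairing of \cite{Gao1} on cohomology. This is the sense in which (i) settles the conjecture. We construct the trace anew, and do not compare it with Gao's on Hochschild classes other than those of endomorphisms; see Remark \ref{rem:gao}. Part (ii) is not a formal consequence of (i). The strictification theorem of Kontsevich--Soibelman \cite[\S10]{KS} concerns finite-dimensional cohomology, whereas here even a single degree may be infinite-dimensional.

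\subsection{Orlov's singularity category}

The same methods apply to the dg quotient $\D_{sg}(S)=\mathrm{Coh}(S)/\Perf(S)$, where $\mathrm{Coh}(S)$ is the dg category of bounded coherent complexes on a scheme $S$. A weak structure in the following setting is given in \cite[Theorem 1.6]{Gao1}.

\begin{thm}\label{thm:sing}
Let $S$ be a proper Gorenstein scheme of dimension $n$ over a perfect field, with $\omega_S\cong\mathcal{O}_S$. Then $\D_{sg}(S)$ has a strong proper Calabi--Yau structure of dimension $n-1$, with perfect pairings. In characteristic zero it is quasi-equivalent to a cyclic $A_\infty$-category of dimension $n-1$.
\end{thm}

Strong structures on quotient categories have been constructed from the connecting map in cyclic homology by Keller--Liu \cite{KL}, and by Hanihara--Liu \cite{HL} for singularity categories of symmetric orders; see also Fushimi \cite{Fu}. These are the closest earlier results on strong structures. They do not cover Theorem \ref{thm:rw}, because $\RW(X)$ is in general not presented as a quotient of $\W(X)$.

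\subsection{The cyclic residue}

Both theorems are statements about Efimov's \emph{categorical formal punctured neighborhood of infinity} $\bar y\colon\C\to\cinf$ \cite{Ef}, recalled in \S\ref{sec:def}. For $\C=\K[t]$ this is $\K[t]\to\K((t^{-1}))$. Gao's general theorem \cite[Theorem 1.7]{Gao1} passes from a weak smooth Calabi--Yau structure on $\C$, over a field, to a weak proper one on $\cinf$. We prove an equivariant and relative version over any base.

\begin{thm}\label{thm:res}
Let $\K$ be a commutative ring, or a commutative ring spectrum. Let $\C$ be a smooth $\K$-linear category with a strong smooth Calabi--Yau structure $\sigma$ of dimension $n$. Then $\bar y\colon\C\to\cinf$ has a canonical strong relative proper Calabi--Yau structure of dimension $n$. Its boundary
\[
\res_\sigma\colon\CC_*(\cinf)_{hS^1}\to\K[1-n]
\]
induces maps $\gamma_{X,Y}\colon\cinf(X,Y)\to\cinf(Y,X)^\vee[1-n]$ with the following properties.
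\begin{enumerate}[label=(\roman*)]
\item The cone of $\gamma_{X,Y}$ is equivalent to the cone of $\C(X,Y)\to\C(X,Y)^{\vee\vee}$.
\item If $\K$ is a field, or a graded field $\mathbb{F}[\beta^{\pm1}]$ with $|\beta|=2$, then $\gamma_{X,Y}$ is injective on cohomology. Thus $\res_\sigma$ is a strong proper Calabi--Yau structure of dimension $n-1$.
\end{enumerate}
\end{thm}

This includes integral and $\mathbb{Z}/2$-graded categories, two extensions anticipated in \cite[\S1]{Gao1}.

The idea of extracting residues from the evaluation functor to the Calkin category is due to Efimov. He discusses it without proofs in the concluding section of \cite{Ef}, in connection with Tate's residue \cite{Ta}. The parallel construction for proper objects is \cite[Theorem 3.1]{BD}. We apply the idea to the functor $\bar y$, rather than to $\cinf$ alone. This makes the residue computable by a cap product, and gives nondegeneracy. Among recent related results, Gao--Gao \cite{GG} transport the weak structure to singularity categories of Koszul duals. Gao \cite{Gao2} proves a Serre duality of solid bimodules for punctures of proper categories over $\mathbb{Z}$ and $\mathbb{F}_p$.

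For strict models we use pre-Calabi--Yau structures \cite{KTV1}. Such a structure $m$ on $\A$ defines an $A_\infty$-category $\B_m=\A\oplus\A^\vee[1-n]$ with a cyclically invariant pairing. Kontsevich--Takeda--Vlassopoulos \cite{KTV2} produce a nondegenerate $m$ from any strong smooth Calabi--Yau structure in characteristic zero. We identify the resulting category.

\begin{thm}\label{thm:cyc}
Let $\A$ be a smooth, strictly unital $A_\infty$-category over a field of characteristic zero.
\begin{enumerate}[label=(\roman*)]
\item Every pre-Calabi--Yau structure $m$ on $\A$ determines an $A_\infty$-functor $T\colon\B_m\to\ainf$ extending $\bar y$. If $m$ is nondegenerate, then $T$ is a quasi-equivalence.
\item If $\A$ has a strong smooth Calabi--Yau structure $\sigma$ of dimension $n$, then $\ainf$ is quasi-equivalent to a cyclic $A_\infty$-category $\B_m$ of dimension $n-1$. On cohomology its pairing is that of $\res_\sigma$, up to signs depending only on degrees.
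\end{enumerate}
\end{thm}

Pre-Calabi--Yau structures were related to $\ainf$ by Rivera--Takeda--Wang \cite{RTW}, who use them to describe products on Hochschild complexes with coefficients in $\ainf$. Theorem \ref{thm:cyc} compares the full $A_\infty$-structures. Our functor $T$ is modeled on the Floer-theoretic functor of \cite{GGV}.

\subsection{Relation to closed-string theory}

Rabinowitz Floer cohomology is the Hochschild homology of $\W(X)$ with coefficients in $\RW(X)$ \cite{GGV,Gao1}. The residue relates it to the Hochschild homology of $\RW(X)$ itself. For a smooth category $\C$, let $c\colon\CC_*(\C^{\op})^\vee\to\CC_*(\C)$ be contraction with the Chern character of the diagonal bimodule. This map is $S^1$-equivariant.

\begin{thm}\label{thm:oc}
For every smooth $\C$ there is an $S^1$-equivariant map $\rho\colon\CC_*(\cinf)\to\cone(c)$ whose composite with $\CC_*(\C,\cinf)\to\CC_*(\cinf)$ is an equivalence.
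\end{thm}

As a consequence, the Rabinowitz open-closed map extends to a split surjection $HH_{*-n}(\RW(X))\to RFH^*(X)$ (Corollary \ref{cor:oc}). A surjective extension was announced in \cite[\S8.3]{Gao1}. Ours is algebraic, and we do not compare the circle action on $\cone(c)$ with the geometric one.

\subsection*{Overview of the paper}
Section \ref{sec:alg} fixes the algebraic background and shows that Lefschetz duality for a functor implies Poincar\'e duality for its target. Section \ref{sec:res} constructs the residue and proves Theorem \ref{thm:res}. Section \ref{sec:cyc} proves Theorem \ref{thm:cyc}. Sections \ref{sec:sing} and \ref{sec:rw} deduce Theorems \ref{thm:sing} and \ref{thm:rw}, and Section \ref{sec:oc} proves Theorem \ref{thm:oc}.

\section{Homological algebra}\label{sec:alg}

\subsection{Hochschild invariants}

Unless stated otherwise, $\K$ is a commutative ring spectrum, and a \emph{category} is a small $\infty$-category enriched in $\Mod_\K$. All tensor products, duals, quotients and functor categories are derived. Over an ordinary ring, these are dg categories up to quasi-equivalence, with the functor categories of \cite{To}. Over a field one may equally use cohomologically unital $A_\infty$-categories and $A_\infty$-functors \cite{COS}. Gradings are cohomological, and $V^\vee=\Hom_\K(V,\K)$.

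An $\A$-bimodule is a functor $P\colon\A^{\op}\otimes\A\to\Mod_\K$, and $\A_\Delta$ is the diagonal bimodule. The coend and the end of $P$ are denoted by $\CC_*(\A,P)$ and $\CC^*(\A,P)=\Hom(\A_\Delta,P)$, and $\CC_*(\A)=\CC_*(\A,\A_\Delta)$. We use the following standard facts.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\CC_*$ is a symmetric monoidal functor from categories to $\K$-modules with $S^1$-action. It is Morita invariant, and it sends a quotient sequence $\A'\to\A\to\A/\A'$ to a fiber sequence \cite{Ke,HSS}. The underlying K\"unneth equivalence extends naturally to bimodule coefficients.
\item\label{H2} For a right module $M$ and a left module $L$ we have $\CC_*(\A,M\otimes L)=M\otimes_\A L$. The map $M(X)\to M\otimes_\A\A(X,-)$, $x\mapsto x\otimes\id_X$, is an equivalence.
\item\label{H3} Morphisms from $F$ to $G$ in $\Fun(\A,\B)$ are given by $\CC^*(\A,\B(F-,G-))$. The evaluation functor $\A\otimes\Fun(\A,\B)\to\B$ acts on morphisms by the counit $\A_\Delta\otimes\CC^*(\A,P)\to P$, for $P=\B(F-,G-)$.
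\end{enumerate}

Applying $\CC_*(\A,-)$ to the counit gives the cap product
\[
\cap\colon\CC_*(\A)\otimes\CC^*(\A,P)\to\CC_*(\A,P),
\]
which is natural in $P$. The tautological pairing of a left module with its dual is written $\ev\colon L^\vee\otimes_\A L\to\K$.

\subsection{Calabi--Yau structures}

The category $\A$ is \emph{smooth} if $\A_\Delta$ is compact, that is, if $\CC^*(\A,-)$ preserves colimits. Put
\[
\A^!(Z,X)=\CC^*\bigl(\A,\A(Z,-)\otimes\A(-,X)\bigr).
\]
By \ref{H2}, capping with a class $\sigma\colon\K[n]\to\CC_*(\A)$ gives a map $\A^![n]\to\A_\Delta$. A \emph{strong smooth Calabi--Yau structure} of dimension $n$ on a smooth $\A$ is an equivariant $\sigma$ for which this map is an equivalence. Here and below, shifts of $\K$ carry the trivial action. In that case
\begin{equation}\label{eq:cap}
\sigma\cap-\colon\CC^*(\A,P)\xrightarrow{\ \sim\ }\CC_*(\A,P)[-n]
\end{equation}
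for every $P$, because both sides preserve colimits and representable bimodules generate.

Exchanging left and right identifies bimodules and Hochschild complexes of $\A$ with those of $\A^{\op}$. This reverses the circle, and so preserves homotopy fixed points and orbits. Thus $\sigma$ is also a strong smooth Calabi--Yau structure on $\A^{\op}$.

\subsection{Relative traces}

For a functor $f\colon\A\to\B$, put
\[
I_f=\fib(\A_\Delta\to f^*\B_\Delta),\qquad \CC_*(f)=\fib\bigl(\CC_*(\A)\to\CC_*(\B)\bigr).
\]
The map $\CC_*(\A)\to\CC_*(\B)$ factors through $\CC_*(\A,f^*\B_\Delta)$. Taking fibers gives a map
\[
\iota_f\colon\CC_*(\A,I_f)\to\CC_*(f).
\]
It is natural for commutative squares of functors and compatible with tensoring $f$ by a fixed category. It is not an equivalence in general.

Let $t\colon\CC_*(f)\to\K[-n]$ be a map. We define $\alpha_{X,Y}\colon I_f(X,Y)\to\A(Y,X)^\vee[-n]$ as the adjoint of
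\begin{equation}\label{eq:alpha}
I_f(X,Y)\otimes\A(Y,X)\to I_f(X,X)\to\CC_*(\A,I_f)\xrightarrow{\iota_f}\CC_*(f)\xrightarrow{t}\K[-n].
\end{equation}
The \emph{boundary} of $t$ is the composite $\CC_*(\B)\to\CC_*(f)[1]\to\K[1-n]$. Composition in $\B$ followed by the boundary gives maps $\gamma_{X,Y}\colon\B(fX,fY)\to\B(fY,fX)^\vee[1-n]$.

\begin{defn}\label{def:rel}
A \emph{strong relative proper Calabi--Yau structure} of dimension $n$ on $f$ is an $S^1$-equivariant map $t\colon\CC_*(f)\to\K[-n]$ such that all $\alpha_{X,Y}$ are equivalences.
\end{defn}

For proper categories this is the relative right Calabi--Yau condition of \cite{BD}. The diagram in the next proof is the one used there.

\begin{lem}\label{lem:ladder}
Suppose that all $\alpha_{X,Y}$ are equivalences. Then the cone of $\gamma_{X,Y}$ is equivalent to the cone of $\A(X,Y)\to\A(X,Y)^{\vee\vee}$. Over a field or a graded field, $\gamma_{X,Y}$ is injective on cohomology.
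\end{lem}

\begin{proof}
Write $I\to A\to B$ for the fiber sequence $I_f(X,Y)\to\A(X,Y)\to\B(fX,fY)$, and $I'\to A'\to B'$ for the one with $X$ and $Y$ exchanged. The map $A\otimes A'\to\A(X,X)\to\CC_*(\A)$ is natural in $(\A,X,Y)$. It therefore induces
\[
J:=\fib(A\otimes A'\to B\otimes B')\to\CC_*(f)\xrightarrow{t}\K[-n].
\]
The object $J$ is the pushout of $I\otimes A'\leftarrow I\otimes I'\to A\otimes I'$. By adjunction, a map out of this pushout is a commutative square, the left one in the following map of fiber sequences:
\[
\begin{tikzcd}
I\ar[r]\ar[d]&A\ar[r]\ar[d]&B\ar[d]\\
A'^\vee[-n]\ar[r]&I'^\vee[-n]\ar[r]&B'^\vee[1-n].
\end{tikzcd}
\]
The right vertical map is adjoint to $B\otimes B'[-1]\to J\to\K[-n]$, so it is $\pm\gamma_{X,Y}$. The left one is $\alpha_{X,Y}$. The middle one is adjoint to the composite of $A\otimes I'\to I_f(X,X)\to\CC_*(\A,I_f)$ with $t\iota_f$. By the defining relation of the coend, we may compose the two factors in the other order and pass through $I_f(Y,Y)$ instead. Hence the middle map is biduality $A\to A^{\vee\vee}$ followed by the dual of the equivalence $\alpha_{Y,X}$.

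As the left map is an equivalence, the other two have equivalent cones. Over a field or a graded field the middle map is injective on cohomology, and the four lemma shows that the right one is too.
\end{proof}

\section{The residue on the neighborhood of infinity}\label{sec:res}

\subsection{The definition}\label{sec:def}

Fix a category $\C$ and put $\D=\C^{\op}$. Choose an uncountable regular cardinal $\kappa$ such that all $\C(X,Y)$ are $\kappa$-compact. Let $\V$ be the category of $\kappa$-compact $\K$-modules, and let
\[
q\colon\V\to\Calk:=\V/\Perf_\K
\]
be the quotient functor. The formula for morphisms in a quotient \cite{Dr} gives
\[
I_q(V,W)=\V(V,\K)\otimes\V(\K,W)=V^\vee\otimes W.
\]

The Yoneda functor $X\mapsto h_X=\C(-,X)$ embeds $\C$ in $\Fun(\D,\V)$. Following \cite{Ef}, let $\cinf$ have the same objects as $\C$, and let $\cinf(X,Y)$ be the morphisms from $qh_X$ to $qh_Y$ in $\Fun(\D,\Calk)$. This does not depend on $\kappa$. Composition with $q$ defines $\bar y\colon\C\to\cinf$.

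\begin{lem}\label{lem:calk}
There is a canonical equivariant equivalence $\CC_*(q)\simeq\K$. Under it, $\iota_q$ becomes the evaluation map $\ev\colon\CC_*(\V,I_q)\to\K$.
\end{lem}

\begin{proof}
The inclusion $\Perf_\K\subset\V$ gives a square from $z\colon\Perf_\K\to0$ to $q$. By \ref{H1} it induces an equivariant equivalence $\K=\CC_*(z)\to\CC_*(q)$. The map $\iota_z$ is the identity of $\CC_*(\Perf_\K)=\K$. By naturality of $\iota$, the equivalence therefore factors as
\[
\K\xrightarrow{u}\CC_*(\V,I_q)\xrightarrow{\iota_q}\CC_*(q),
\]
where $u$ picks out $1\otimes1\in I_q(\K,\K)$. By \ref{H2}, $u$ is an equivalence. Since $\ev\circ u=\id$, we get $\iota_q\simeq\ev$.
\end{proof}

\subsection{The residue}

Evaluation of functors gives a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\D\otimes\C\ar[r,"E"]\ar[d,"1\otimes\bar y"']&\V\ar[d,"q"]\\
\D\otimes\cinf\ar[r]&\Calk,
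\end{tikzcd}
\qquad E(d,X)=h_X(d).
\end{equation}
By \ref{H1} and Lemma \ref{lem:calk}, it induces an $S^1$-equivariant pairing
\begin{equation}\label{eq:R}
R\colon\CC_*(\D)\otimes\CC_*(\bar y)\simeq\CC_*(1\otimes\bar y)\to\CC_*(q)\simeq\K.
\end{equation}

\begin{defn}
For an equivariant class $\sigma\colon\K[n]\to\CC_*(\D)$, put
\[
t_\sigma=R(\sigma\otimes-)\colon\CC_*(\bar y)\to\K[-n].
\]
The \emph{cyclic residue} $\res_\sigma\colon\CC_*(\cinf)_{hS^1}\to\K[1-n]$ is induced by the boundary of $t_\sigma$.
\end{defn}

Equivariance holds by construction, and what remains is to compute the pairings. Write $I=I_{\bar y}$ and $P=E^*I_q$. Thus $P$ is a bimodule over $\D\otimes\C$, and fixing $X,Y\in\C$ gives the $\D$-bimodule
\[
P_{X,Y}=h_X^\vee\otimes h_Y.
\]
The square \eqref{eq:square} induces a bimodule map $\varepsilon\colon I_{1\otimes\bar y}=\D_\Delta\otimes I\to P$.

\begin{prop}\label{prop:formula}
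The adjoint of $\varepsilon$ is an equivalence of $\C$-bimodules $I(X,Y)\simeq\CC^*(\D,P_{X,Y})$. The composite $R\circ(1\otimes\iota_{\bar y})$ is
\[
\CC_*(\D)\otimes\CC_*(\C,I)\simeq\CC_*(\D\otimes\C,\D_\Delta\otimes I)\xrightarrow{\varepsilon_*}\CC_*(\D\otimes\C,P)\xrightarrow{\ev}\K.
\]
In particular, the restriction of $t_\sigma\iota_{\bar y}$ to $I(X,X)$ is $\ev\circ(\sigma\cap-)$.
\end{prop}

\begin{proof}
Both horizontal functors in \eqref{eq:square} are restrictions of evaluation functors. By \ref{H3} and the Yoneda lemma, the adjoints of their actions on morphisms are equivalences
\[
\C(X,Y)\simeq\CC^*\bigl(\D,\V(h_X-,h_Y-)\bigr),\qquad
\cinf(X,Y)\simeq\CC^*\bigl(\D,\Calk(h_X-,h_Y-)\bigr).
\]
Since $\CC^*(\D,-)$ is exact, taking fibers proves the first claim. The second is naturality of $\iota$ for \eqref{eq:square}, together with Lemma \ref{lem:calk}. Finally, the first claim identifies $\varepsilon$ at fixed $X,Y$ with the counit, so $\varepsilon_*$ restricts to the cap product.
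\end{proof}

Let $\partial\colon\cinf(X,X)\to I(X,X)[1]$ be the connecting map. The proposition gives the residue of an endomorphism $u$:
\begin{equation}\label{eq:res}
\res_\sigma(u)=\pm\,\ev(\sigma\cap\partial u).
\end{equation}

\begin{rem}\label{rem:gao}
Over a field, write the morphisms of $\Calk$ as cones. Then $\partial u$ is the finite-rank component of $u$, and $\ev$ is the supertrace. So, up to sign, \eqref{eq:res} applied to a product is the pairing $\pi_\infty$ of \cite[\S3.3]{Gao1}.

This functional is a trace only up to homotopy. Take $\C=\K[x^{\pm1}]$ and $\sigma=x^{-1}\otimes x$. Let $a$ be a cochain of length zero, given by an arbitrary operator on $\C$. Let $b$ be a cochain of length one whose value on $x$ is an operator $\phi$ in the finite-rank summand. Up to sign, the functional takes the values $\operatorname{tr}(x^{-1}a\phi)$ and $\operatorname{tr}(x^{-1}\phi a)$ on the two products of $a$ and $b$, and these differ in general. Hence one cannot obtain a cyclic cocycle by extending \eqref{eq:res} by zero to longer chains. For the same reason we do not use the chain-level symmetry stated in \S3.3 of the first version of \cite{Gao1}, and we compare the two constructions only through their pairings.
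\end{rem}

\subsection{Nondegeneracy}

Since $h_Y=\D(Y,-)$, fact \ref{H2} gives an equivalence
\begin{equation}\label{eq:coyoneda}
\C(Y,X)^\vee=h_X(Y)^\vee\xrightarrow{\ \sim\ }\CC_*(\D,P_{X,Y}),\qquad\xi\mapsto\xi\otimes\id_Y.
\end{equation}

\begin{prop}\label{prop:alpha}
The map $\alpha_{X,Y}$ associated with $t_\sigma$ is the composite
\[
I(X,Y)\simeq\CC^*(\D,P_{X,Y})\xrightarrow{\sigma\cap-}\CC_*(\D,P_{X,Y})[-n]\simeq\C(Y,X)^\vee[-n].
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:formula}, the pairing \eqref{eq:alpha} is
\[
\CC^*(\D,P_{X,Y})\otimes\C(Y,X)\to\CC^*(\D,P_{X,X})\xrightarrow{\sigma\cap-}\CC_*(\D,P_{X,X})[-n]\xrightarrow{\ev}\K[-n].
\]
The first arrow is induced by the map of $\D$-bimodules $P_{X,Y}\otimes\C(Y,X)\to P_{X,X}$ that comes from composition $h_Y\otimes\C(Y,X)\to h_X$. The cap product is natural in the coefficients, so we may cap with $\sigma$ first. What is left is the pairing
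\[
\CC_*(\D,P_{X,Y})\otimes\C(Y,X)\to\CC_*(\D,P_{X,X})\xrightarrow{\ev}\K.
\]
It sends $(\xi\otimes\id_Y)\otimes g$ to $\ev(\xi\otimes g)$. Under \eqref{eq:coyoneda} it is therefore the tautological pairing of $\C(Y,X)^\vee$ with $\C(Y,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Regard $\sigma$ as a strong smooth Calabi--Yau structure on $\D$. By Proposition \ref{prop:alpha} and \eqref{eq:cap}, every $\alpha_{X,Y}$ is an equivalence. So the equivariant map $t_\sigma$ satisfies Definition \ref{def:rel}. Lemma \ref{lem:ladder} gives (i) and the injectivity in (ii). The pairing on cohomology is graded symmetric, since it comes from a functional on Hochschild homology. Hence injectivity for $(X,Y)$ and for $(Y,X)$ gives nondegeneracy on both sides.
\end{proof}

\section{Strictly cyclic models}\label{sec:cyc}

In this section $\K$ is a field of characteristic zero, and $\A$ is a smooth, strictly unital $A_\infty$-category. Signs written $\pm$ follow the Koszul rule.

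\subsection{Finite-rank morphisms of modules}

For right $A_\infty$-modules $M,M'$, let $\hom(M,M')$ be the usual complex of pre-morphisms. Its elements are maps of comodules between the bar constructions, with components $f^s(x,a_1,\dots,a_s)$. Its differential $\delta$ is the commutator with the bar differentials. Put $h_X=\A(-,X)$ and $h^X=\A(X,-)$. For cohomologically unital $M$, the Yoneda map
\begin{equation}\label{eq:yoneda}
\lambda\colon M(X)\to\hom(h_X,M),\qquad\lambda(v)(x,a_1,\dots,a_s)=\pm\mu_M(v,x,a_1,\dots,a_s),
\end{equation}
is a quasi-isomorphism \cite[Lemma 2.12]{Se}. The same holds for left modules.

Say that $f$ has \emph{finite rank} if $f^s(-,a_1,\dots,a_s)$ has finite rank for all $s\ge0$ and all $a_1,\dots,a_s$. Each component of a composite or of a differential is a finite sum, so these $f$ form a dg ideal $\hom^{\fin}$. Over a field, morphisms in $\Calk$ can be taken to be linear maps modulo those of finite rank \cite[\S2]{Ef}. Thus $\ainf$ is the dg category with
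\[
\ainf(X,Y)=\hom(h_X,h_Y)/\hom^{\fin}(h_X,h_Y),
\]
and $I(X,Y)=\hom^{\fin}(h_X,h_Y)$.

For a left module $L$ put $G_Y(L)=\CC^*(\A,L\otimes h_Y)$. This is a dg functor of $L$, and $G_Y(h^Z)=\A^!(Z,Y)$. Writing finite-rank maps as tensors gives an isomorphism of dg functors of $M$,
\begin{equation}\label{eq:G}
\hom^{\fin}(M,h_Y)\cong G_Y(M^\vee).
\end{equation}

\subsection{Pre-Calabi--Yau structures}

A \emph{pre-Calabi--Yau structure} of dimension $n$ on $\A$ \cite{KTV1} consists of operations $m_{(l)}$, $l\geq1$, with $m_{(1)}=\mu_\A$. The operation $m_{(l)}$ takes $l$ strings of composable morphisms, possibly empty, to an element of the algebraic tensor product of $l$ morphism spaces. The operations are invariant under rotation, and their sum $m$ solves the Maurer--Cartan equation for the necklace bracket.

In particular, $m_{(2)}$ is a cocycle of degree $n$ in $\CC^*(\A,\A^!)$, so it defines a bimodule morphism $\A_\Delta\to\A^![n]$. One calls $m$ \emph{nondegenerate} if this morphism is a quasi-isomorphism. Leaving one string of $m_{(2)}$ empty, at an object $Y$, gives a cocycle
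\[
\theta_Y\in G_Y(h^Y)=\A^!(Y,Y)
\]
of degree $n$. It represents the image of $\id_Y$. So on cohomology the bimodule morphism is
\begin{equation}\label{eq:theta}
H^*\A(Z,Y)\to H^{*+n}\A^!(Z,Y),\qquad a\mapsto[\theta_Y]\cdot a.
\end{equation}
We need two known results.

\begin{thm}[\cite{KTV2}; see also {\cite[Theorem 2.13]{RTW}}]\label{thm:ktv}
Let $\sigma$ be a strong smooth Calabi--Yau structure of dimension $n$ on $\A$. Then $\A$ has a pre-Calabi--Yau structure $m$ of dimension $n$ for which $m_{(2)}$ is inverse, in the derived category of bimodules, to the map $\A^![n]\to\A_\Delta$ given by $\sigma$.
\end{thm}

Put $N(X,Y)=\A(Y,X)^\vee[1-n]$ and $\B_m(X,Y)=\A(X,Y)\oplus N(X,Y)$. Give $\B_m$ the evaluation pairing, for which both summands are isotropic. Define its operations as follows. Suppose that the cyclic word $b_1\cdots b_rb_0$ consists of $l$ letters $\xi_1,\dots,\xi_l$ from $N$, separated by strings $\mathbf{a}_1,\dots,\mathbf{a}_l$ from $\A$. Then
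\begin{equation}\label{eq:Bm}
\langle\mu^r(b_1,\dots,b_r),b_0\rangle=\pm(\xi_1\otimes\dots\otimes\xi_l)\bigl(m_{(l)}(\mathbf{a}_1;\dots;\mathbf{a}_l)\bigr),
\end{equation}
and the right side is zero if $l=0$.

\begin{prop}[\cite{KTV1}; {\cite[Proposition 4.37]{Bo}} for arbitrary morphism spaces]
These operations make $\B_m$ an $A_\infty$-category, not assumed unital, for which \eqref{eq:Bm} is cyclically invariant.
\end{prop}

Let $p\colon\B_m\to\A$ be the linear projection. Formula \eqref{eq:Bm} has three consequences.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\A$ is an $A_\infty$-subcategory of $\B_m$. The right $\A$-module $B_Y=\B_m(-,Y)$ has the submodule $h_Y$, with quotient $N_Y=(h^Y)^\vee[1-n]$. These are the cases $l=0,1$.
\item\label{P2} If all other inputs are fixed, the map $\eta\mapsto p\,\mu(\dots,\eta,\dots)$ on $N$ has finite rank. Indeed, it contracts $\eta$ with a fixed element of an algebraic tensor product.
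\item\label{P3} The extension in \ref{P1} is given by the closed morphism $e_Y\in\hom^{\fin}(N_Y,h_Y)$ of degree $1$ with components $p\,\mu(\eta,a_1,\dots,a_s)$. Under \eqref{eq:G}, $e_Y$ is the image of $\theta_Y$ by the biduality map $h^Y\to(h^Y)^{\vee\vee}$. This is the case $l=2$ with one empty string.
\end{enumerate}

\subsection{The compression functor}

Write elements $f\in\hom(B_X,B_Y)$ as $2\times2$ matrices with respect to $B_X=h_X\oplus N_X$. Thus $f_{11}\colon h_X\to h_Y$, $f_{12}\colon N_X\to h_Y$ and $f_{21}\colon h_X\to N_Y$. The bar differential of $B_X$ is upper triangular, with corner $e_X$. Let $\E(X,Y)$ consist of those $f$ for which $f_{12}$ has finite rank.

\begin{lem}\label{lem:compress}
$\E$ is a dg category, and $f\mapsto f_{11}$ defines a dg functor $\E\to\ainf$.
\end{lem}

\begin{proof}
Matrix multiplication gives
\begin{align}
(gf)_{12}&=g_{11}f_{12}+g_{12}f_{22},&(\delta f)_{12}&=\delta(f_{12})+e_Yf_{22}-(-1)^{|f|}f_{11}e_X,\notag\\
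(gf)_{11}&=g_{11}f_{11}+g_{12}f_{21},&(\delta f)_{11}&=\delta(f_{11})+e_Yf_{21}.\label{eq:matrix}
\end{align}
The morphisms $f_{12},g_{12},e_X,e_Y$ lie in the dg ideal $\hom^{\fin}$. The first line therefore shows that $\E$ is closed under composition and differential. The second shows that $f\mapsto f_{11}$ respects both modulo $\hom^{\fin}$.
\end{proof}

Compose the Yoneda functor of $\B_m$ with restriction of modules to $\A$. This is an $A_\infty$-functor $y$ with $y(X)=B_X$ and
\[
y^r(b_1,\dots,b_r)(x,a_1,\dots,a_s)=\pm\mu(b_1,\dots,b_r,x,a_1,\dots,a_s).
\]
Its construction needs no units \cite[\S(1l)]{Se}. By \ref{P2} it takes values in $\E$. Define
\[
T\colon\B_m\xrightarrow{y}\E\to\ainf.
\]
By \ref{P1}, the restriction of $T$ to $\A$ is $\bar y$.

\begin{lem}\label{lem:key}
Suppose that $m$ is nondegenerate. For every cohomologically unital right module $M$, composition with $e_Y$ is a quasi-isomorphism
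\[
\hom(M,N_Y)\to\hom^{\fin}(M,h_Y)[1].
\]
\end{lem}

\begin{proof}
For a cohomologically unital left module $L$, consider the natural chain map
\[
\Theta_L\colon\hom(h^Y,L)\to G_Y(L)[n],\qquad g\mapsto G_Y(g)(\theta_Y).
\]
Both sides are exact functors on the derived category of left modules. Both preserve direct sums: the source by the Yoneda lemma, and the target by smoothness. For $L=h^Z$, the map on cohomology is \eqref{eq:theta}, which is an isomorphism. The modules $h^Z$ generate, so $\Theta_L$ is a quasi-isomorphism for all $L$.

Now take $L=M^\vee$. To $f\colon M\to(h^Y)^\vee$ associate its transpose
\[
g\colon h^Y\to(h^Y)^{\vee\vee}\xrightarrow{f^\vee}M^\vee.
\]
This is an isomorphism of complexes $\hom(M,(h^Y)^\vee)\cong\hom(h^Y,M^\vee)$, since both are dual to the bar complex $M\otimes_\A h^Y$. By naturality of \eqref{eq:G} and by \ref{P3},
\[
e_Y\circ f=\pm G_Y(f^\vee)(e_Y)=\pm G_Y(g)(\theta_Y).
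\]
So the map in the statement is, up to sign, a shift of $\Theta_{M^\vee}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyc}(i)]
Suppose that $m$ is nondegenerate. The functor $T$ is the identity on objects, so we must show that $T^1$ is a quasi-isomorphism. Fix $X,Y$, and put $H=\hom(h_X,h_Y)$ and $F=\hom^{\fin}(h_X,h_Y)$. Let $d$ be the differential of $\B_m(X,Y)$, with its sign chosen so that $\delta y^1=y^1d$.

For $b\in\B_m(X,Y)$ let $\bar b$ be its image in $N_Y(X)$. Comparing the formula for $y^1$ with \eqref{eq:yoneda} gives $y^1(b)_{21}=\lambda(\bar b)$. Put
\[
v(b)=y^1(b)_{11}\in H,\qquad\psi(\bar b)=e_Y\circ\lambda(\bar b)\in F.
\]
The last identity in \eqref{eq:matrix} says that $v(db)=\delta v(b)+\psi(\bar b)$. Applying $\delta$ gives $\delta\psi=-\psi d$. Hence $b\mapsto(\psi(\bar b),v(b))$ is a chain map to $\cone(F\to H)=F[1]\oplus H$. It fits into a map of short exact sequences
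\[
\begin{tikzcd}
0\ar[r]&\A(X,Y)\ar[r]\ar[d,"\lambda"]&\B_m(X,Y)\ar[r]\ar[d]&N_Y(X)\ar[r]\ar[d,"\psi"]&0\\
0\ar[r]&H\ar[r]&\cone(F\to H)\ar[r]&F[1]\ar[r]&0.
\end{tikzcd}
\]
The left arrow is a quasi-isomorphism by \eqref{eq:yoneda}. The right arrow is one by \eqref{eq:yoneda} and Lemma \ref{lem:key} with $M=h_X$. So the middle arrow is one as well. Its composite with the quasi-isomorphism $\cone(F\to H)\to H/F=\ainf(X,Y)$ is $T^1$.

In particular $\B_m$ is cohomologically unital, with the units of $\A$.
\end{proof}

\subsection{The induced pairing}

\begin{proof}[Proof of Theorem \ref{thm:cyc}(ii)]
Take $m$ as in Theorem \ref{thm:ktv}. By (i), $T$ is a quasi-equivalence. The evaluation pairing on $\B_m$ is cyclically invariant and nondegenerate on chains. We compare it with $\res_\sigma$ on cohomology.

Let $b\in\B_m(X,X)$ be a cocycle of degree $n-1$. By the diagram above and the proof of Lemma \ref{lem:key},
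\[
\partial T^1(b)=\pm\psi(\bar b)=\pm G_X(g)(\theta_X),
\]
where $g\colon h^X\to h_X^\vee$ is the transpose of $\lambda(\bar b)$. Formula \eqref{eq:res} and naturality of the cap product give
\[
\res_\sigma(T^1b)=\pm\,\ev\bigl(g_*(\sigma\cap\theta_X)\bigr).
\]
Under $\CC_*(\A,h^X\otimes h_X)\simeq\A(X,X)$, the class $\sigma\cap\theta_X$ is the image of $\id_X$ by $\A_\Delta\to\A^![n]\to\A_\Delta$. By the choice of $m$, this image is $\id_X$, represented by the chain $\id_X\otimes\id_X$. Therefore
\[
\res_\sigma(T^1b)=\pm\bar b(\id_X)=\pm\langle b,\id_X\rangle.
\]
For cohomology classes $b_1,b_2$ of $\B_m$, cyclic invariance and unitality give $\langle b_2b_1,\id_X\rangle=\pm\langle b_2,b_1\rangle$. So the two pairings agree up to signs depending only on degrees. By Theorem \ref{thm:res}(ii), the pairing on $H^*\B_m$ is nondegenerate. Thus $\B_m$ is cyclic in the sense of Definition \ref{def:three}.
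\end{proof}

\section{Orlov's singularity category}\label{sec:sing}

Let $S$ be as in Theorem \ref{thm:sing}, and put $\C=\mathrm{Coh}(S)$. We use three known results. The category $\C$ is smooth \cite[Theorem 6.3]{Lu}. A trivialization of $\omega_S$ gives a strong smooth Calabi--Yau structure of dimension $n$ on $\C$ \cite[Proposition 5.12]{BD}. Finally, there is a quasi-equivalence $\D_{sg}(S)^{\op}\simeq\cinf$ \cite[Theorem 9.2]{Ef}.

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Theorem \ref{thm:res} gives a strong proper Calabi--Yau structure on $\cinf$. Since $S$ is proper, each $H^i\C(X,Y)$ is finite-dimensional. So $\C(X,Y)\simeq\C(X,Y)^{\vee\vee}$, and the pairings are perfect by Theorem \ref{thm:res}(i). In characteristic zero, Theorem \ref{thm:cyc}(ii) gives a cyclic model. Both structures pass to the opposite category.
\end{proof}

\section{Calabi--Yau structures on the Rabinowitz Fukaya category}\label{sec:rw}

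Let $\K$ be a field and let $X$ be as in Theorem \ref{thm:rw}. As in \cite{GGV,Gao1}, the objects of $\W=\W(X)$ and $\RW=\RW(X)$ form an at most countable collection of exact cylindrical Lagrangian branes. The collection is assumed to contain branes whose open-closed image hits the unit. Floer theory enters our proof only through the next two theorems.

\begin{thm}[Ganatra \cite{Gan1,Gan2}]\label{thm:gan}
The category $\W$ is smooth and has a strong smooth Calabi--Yau structure $\sigma$ of dimension $n$.
\end{thm}

\begin{thm}[Ganatra--Gao--Venkatesh {\cite[Theorem 1.1]{GGV}}]\label{thm:ggv}
There is a quasi-equivalence $\Phi\colon\RW\to\widehat{\W}_\infty$.
\end{thm}

By its construction, $\Phi$ is a functor under $\W$, that is, $\Phi j\simeq\bar y$; see also \cite[\S5.6]{Gao1}. We need this only for the assertions that involve $j$.

\begin{proof}[Proof of Theorem \ref{thm:rw}]
(i) Apply Theorem \ref{thm:res} to $(\W,\sigma)$. The functor $\Phi$ induces equivariant quasi-isomorphisms $\CC_*(\RW)\simeq\CC_*(\widehat{\W}_\infty)$ and $\CC_*(j)\simeq\CC_*(\bar y)$, and it identifies the morphism complexes compatibly with composition. So the pullback of $t_\sigma$ is a strong relative proper Calabi--Yau structure on $j$. Its boundary $\res_\sigma\circ\Phi_*$ is a strong proper Calabi--Yau structure on $\RW$.

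(ii) Choose a strictly unital minimal model $\A$ of $\W$ \cite[\S\S1--2]{Se}, so that $\A(K,L)=HW^*(K,L)$. Transport $\sigma$ to $\A$. Theorems \ref{thm:cyc}(ii) and \ref{thm:ggv} give quasi-equivalences
\[
\B_m\simeq\ainf\simeq\widehat{\W}_\infty\simeq\RW.
\]
The category $\B_m$ has the stated morphism spaces and pairing, and it contains $\A$ by \ref{P1}.
\end{proof}

\section{Open-closed relationships}\label{sec:oc}

We return to the setting of \S\ref{sec:res}, with $\C$ smooth. No Calabi--Yau structure is needed. Let
\[
r\colon\CC_*(\bar y)\to\CC_*(\D)^\vee
\]
be the equivariant map adjoint to \eqref{eq:R}.

\begin{lem}\label{lem:r}
The composite $r\circ\iota_{\bar y}\colon\CC_*(\C,I)\to\CC_*(\D)^\vee$ is an equivalence.
\end{lem}

\begin{proof}
By \ref{H2}, the coend of $P$ over $\C$ is the $\D$-bimodule
\[
(d,d')\mapsto\C(d,-)^\vee\otimes_\C\C(d',-)\simeq\D(d',d)^\vee,
\]
which we denote by $\D^\vee$. By smoothness, $\CC^*(\D,-)$ commutes with this coend. Proposition \ref{prop:formula} therefore gives $\CC_*(\C,I)\simeq\CC^*(\D,\D^\vee)$, and it identifies $R\circ(1\otimes\iota_{\bar y})$ with
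\[
\CC_*(\D)\otimes\CC^*(\D,\D^\vee)\xrightarrow{\cap}\CC_*(\D,\D^\vee)\xrightarrow{\ev}\K.
\]
The adjoint of this pairing is the tensor--Hom equivalence $\Hom(\D_\Delta,\D^\vee)\simeq\CC_*(\D)^\vee$.
\end{proof}

The diagonal bimodule is an object $\Delta\in\Perf(\C\otimes\D)$. By \ref{H1} it defines an equivariant map $\mathrm{ch}(\Delta)\colon\K\to\CC_*(\C)\otimes\CC_*(\D)$. The map $c$ of Theorem \ref{thm:oc} is contraction with $\mathrm{ch}(\Delta)$.

\begin{lem}\label{lem:c}
The canonical map $\CC_*(\bar y)\to\CC_*(\C)$ is equivariantly homotopic to $c\circ r$.
\end{lem}

\begin{proof}
Let $\mathcal{M}$ be the category of $\kappa$-compact right $\C$-modules, and let $q_\C\colon\mathcal{M}\to\mathcal{M}/\Perf(\C)$ be the quotient. By \ref{H1}, the square from $(\Perf(\C)\to0)$ to $q_\C$ gives $\CC_*(\C)\simeq\CC_*(q_\C)$. After passing to perfect modules, consider the following three commutative squares, written as morphisms between functors:
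\[
\bar y\xrightarrow{\ \Delta\otimes-\ }1_\C\otimes1_\D\otimes\bar y\longrightarrow1_\C\otimes q\longrightarrow q_\C.
\]
The second is $\C$ tensored with \eqref{eq:square}. The third is induced by $(X,V)\mapsto h_X\otimes V$, which sends $\C\otimes\Perf_\K$ into $\Perf(\C)$. We compute the effect of the composite on $\CC_*$ in two ways.

The third square induces the identity of $\CC_*(\C)$, as one sees by restricting it to $1_\C\otimes(\Perf_\K\to0)$. So the composite induces $(1\otimes R)\circ(\mathrm{ch}(\Delta)\otimes1)=c\circ r$.

On the source categories, the composite is $X\mapsto\Delta\otimes_\D h_X\simeq h_X$. This is the Yoneda embedding, which lands in $\Perf(\C)$. Since $\bar y$ is surjective on objects, the composite on the target categories sends every object to zero. Hence the composite square factors through $(\Perf(\C)\to0)$, by the Yoneda embedding. So it induces the canonical map $\CC_*(\bar y)\to\CC_*(\C)$.
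\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oc}]
Consider the following maps of fiber sequences:
\[
\begin{tikzcd}
\CC_*(\C,I)\ar[r]\ar[d,"\iota_{\bar y}"]&\CC_*(\C)\ar[r]\ar[d,equal]&\CC_*(\C,\cinf)\ar[d]\\
\CC_*(\bar y)\ar[r]\ar[d,"r"]&\CC_*(\C)\ar[r]\ar[d,equal]&\CC_*(\cinf)\ar[d,"\rho"]\\
\CC_*(\D)^\vee\ar[r,"c"]&\CC_*(\C)\ar[r]&\cone(c).
\end{tikzcd}
\]
The lower left square commutes equivariantly by Lemma \ref{lem:c}, and this defines the equivariant map $\rho$. The left vertical composite is an equivalence by Lemma \ref{lem:r}. Hence so is the right one.
\end{proof}

For $X$ as in Theorem \ref{thm:rw}, the Rabinowitz open-closed map $\mathcal{OC}_R\colon\CC_{*-n}(\W,\RW)\to RFC^*(X)$ is a quasi-isomorphism \cite[Theorem 1.10]{Gao1}.

\begin{cor}\label{cor:oc}
The map $HH_*(\W,\RW)\to HH_*(\RW)$ is split injective. On homology, $\mathcal{OC}_R$ factors through a split surjection $HH_{*-n}(\RW)\to RFH^*(X)$.
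\end{cor}

\begin{proof}
Theorems \ref{thm:ggv} and \ref{thm:oc} give a retraction $HH_*(\RW)\to HH_*(\W,\RW)$. Compose it with the isomorphism induced by $\mathcal{OC}_R$.
\end{proof}

\end{document}
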